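\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{note}[theorem]{Note}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Wr}{\operatorname{Wr}}

\title{A Top Fan-In Hierarchy for the Border of Depth-Four Circuits}
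\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dutta and Saxena (FOCS 2022) proved an exponential separation between border depth-three circuits of top fan-in $k$ and $k+1$, for constant $k$.
The analogous question at depth four was open even for bottom fan-in two.
We first answer this question over every field: approximating a sum of $k+1$ disjoint multilinear monomials of degree $d$ with top fan-in $k$ and bottom fan-in $\delta$ requires size $2^{\Omega(d/(\delta k^2))}$.
Then, we remove the bound on the bottom fan-in, showing that an explicit sum of $k+1$ products of $d$ linear forms requires border $\Sigma^{[k]}\Pi\Sigma\Pi$ circuits of size $2^{\Omega(\sqrt d/k)}$ over every field.
Both results allow $k$ to grow polynomially with $d$.
For constant $k\ge2$ over the complex numbers, the first exponent is optimal, and the second is optimal up to a factor of $O(\sqrt{\log d})$.
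\end{abstract}

\newpage
\section{Introduction}
For positive integers $k$ and $d$ and a field $\FF$, consider the two polynomials
\[
F_{k,d}=\sum_{j=1}^{k+1}\prod_{i=1}^d x_{j,i}
\qquad\text{and}\qquad
G_{k,d}=\sum_{j=1}^{k+1}\prod_{i=1}^d\sum_{l=1}^d x_{j,i,l}.
\]
Each is a sum of $k+1$ products of linear forms.
We ask whether one of these products can be saved if, in exchange, the factors may be sparse polynomials and the output only has to be approximated.

More precisely, a $\Sigma^{[k]}\Pi\Sigma\Pi$ circuit is an expression $\sum_{i=1}^k\prod_j A_{i,j}$ in which each $A_{i,j}$ is written as a sum of monomials.
We call $k$ its \emph{top fan-in}.
If every $A_{i,j}$ has degree at most $\delta$, then the circuit has \emph{bottom fan-in} $\delta$, and we call it a $\Sigma^{[k]}\Pi\Sigma\Pi^{[\delta]}$ circuit.
The case $\delta=1$ is the depth-three model $\Sigma^{[k]}\Pi\Sigma$.
Approximation is meant in the sense of border complexity (see Section~\ref{subsec:border}).

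Dutta and Saxena \cite{DS22} showed that, over $\CC$ and for constant $k$, there is an exponential gap between the borders of $\Sigma^{[k]}\Pi\Sigma$ and $\Sigma^{[k+1]}\Pi\Sigma$.
The survey of Dutta and Lysikov \cite[Section~4.7]{DL25} asks whether this hierarchy extends to depth four with bounded top and bottom fan-in, and records that the case $\delta=2$ is already open.
Our first result answers this question.

\begin{theorem}\label{thm:bounded}
Over any field, every $\Sigma^{[k]}\Pi\Sigma\Pi^{[\delta]}$ circuit approximating $F_{k,d}$ has size $2^{\Omega(d/(\delta k^2))}$.
\end{theorem}

With no bound on the bottom fan-in, $F_{k,d}$ is easy, since it is itself sparse.
Our second result shows that the hierarchy nevertheless persists.

\begin{theorem}\label{thm:sparse}
Over any field, every $\Sigma^{[k]}\Pi\Sigma\Pi$ circuit approximating $G_{k,d}$ has size $2^{\Omega(\sqrt d/k)}$.
If $\chr(\FF)=p>0$, then it also has size $2^{\Omega(d/(pk^2))}$.
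\end{theorem}

All implied constants in this paper are absolute.
In particular, $k$ need not be constant: whenever $d\ge k^3$, Theorem~\ref{thm:sparse} gives a lower bound of $2^{n^{\Omega(1)}}$ in the number $n$ of variables.
We do not assume that the circuits are homogeneous, and we do not bound their formal degree.

\subsection{Motivations}
\subparagraph*{Depth-Four Circuits.}
Strong enough lower bounds at depth four imply lower bounds for general circuits \cite{AV08}.
Exponential bounds are known for homogeneous depth-four circuits \cite{KLSS17,KS17}, and the role of the top fan-in in the homogeneous model was studied in \cite{KS15}.
Without homogeneity, superpolynomial bounds hold at every constant depth \cite{LST21}, and these have been extended to the border \cite{AF22} and to all fields \cite{For24}.
Such results do not by themselves give a hierarchy.
They use a subadditive measure that is small on every product gate, so it is also small on a sum of $k+1$ product gates.
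A hierarchy theorem must detect the loss of a single gate.

\subparagraph*{Border Complexity.}
Approximation makes the top fan-in a delicate parameter.
Kumar \cite{Kum20} showed that, over $\CC$, the border of $\Sigma^{[2]}\Pi\Sigma$ contains every form if the size is unrestricted.
Any separation over $\CC$ with $k\ge2$ must therefore be quantitative.
For constant $k$, Dutta, Dwivedi and Saxena \cite{DDS21} showed that limits of small $\Sigma^{[k]}\Pi\Sigma$ circuits have small algebraic branching programs.
Their method repeatedly divides by one product and differentiates, and the hierarchy of \cite{DS22} builds on it.
They also obtained identity tests for the borders of restricted depth-four circuits.

Kumar's construction also shows that our bounds leave little room for improvement.
Over $\CC$, top fan-in two suffices to approximate $F_{k,d}$ in size $k\,d^{O(1)}2^{d/\delta}$ with bottom fan-in $\delta$, and to approximate $G_{k,d}$ in size $k\,2^{O(\sqrt{d\log d})}$ (see Appendix~\ref{app:upper}).

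\subparagraph*{Positive Characteristic.}
The field matters for these models.
Orzel \cite{Orz25} proved that Kumar's universality theorem fails in characteristic $p$: a sum of more than $k(p-1)$ disjoint multilinear monomials of degree $p+1$ is outside the border of $\Sigma^{[k]}\Pi\Sigma$ at any size.
An obstruction of that kind is unavailable for $\Sigma^{[k]}\Pi\Sigma\Pi$, where one large factor can be any polynomial.
Arguments that differentiate and later integrate also run into trouble in characteristic $p$, because differentiation loses $p$th powers.
Our proof never integrates, so it can treat $p$th powers as constants.

\subsection{Proof techniques}
\subparagraph*{Proof of Theorem~\ref{thm:bounded}.}
Suppose that $T_1+\dots+T_k$ approximates $P_1+\dots+P_{k+1}$, where all the summands are products.
The individual $T_i$ may diverge, but their linear span has a limit of dimension at most $k$.
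This limit contains the sum of the $P_j$ and cannot contain all of them.
Hence some minimal linear relation modulo the limit space involves at least two of the $P_j$.

We turn this relation into an identity between two Wronskians.
Wronskians are a standard tool for sums of products \cite{BM86,KPT15}.
What we exploit is that a Wronskian depends, up to a constant, only on the span of its arguments.
We can therefore take its limit in a convergent basis and estimate its complexity in the basis formed by the $T_i$.
The outcome is that a ratio $P_1/P_2$ is, up to a constant, a ratio of two limits of polynomials of degree $O(k^2)$ in logarithmic derivatives of the factors.

It remains to rule out such an identity.
For this we use a weighted version of Kayal's shifted partial derivatives \cite{Kay12}.
Following Forbes \cite{For15}, we show that a small measure forces the extremal monomial to have small support.
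We apply this argument to rational functions, whose extremal monomials can have negative exponents.

\subparagraph*{Proof of Theorem~\ref{thm:sparse}.}
We start from the same identity and use a measure on the multilinear part of the Taylor expansion at a generic point.
By letting that point approach the common zeros of the linear forms in $P_1$, we reduce to bounding the measure of a product of powers of linear forms.

There are then two cases, according to the size $s$ of the circuit.
If the characteristic $p$ is positive and $O(\log s)$, we use that a $p$th power has no nonconstant multilinear monomials, a fact also used for border lower bounds in \cite{Orz25}.
It lets us replace $1/A$ by $A^{p-1}$, after which Nisan's coefficient-space dimension \cite{Nis91} suffices.
Otherwise, we apply a random restriction, which leaves every factor with a multilinear part of degree $O(\log s)$.
This combination of restrictions and multilinear projections comes from \cite{KLSS17,KS17}.
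The required estimate then becomes a bound on the rank of multiplication by an elementary symmetric polynomial, which follows from a theorem of Wilson \cite{Wil90}.

\subsection{Summary}
Section~\ref{sec:prelim} fixes notation and defines the measure.
Section~\ref{sec:reduction} contains the Wronskian argument, which both theorems share.
We prove Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded} and Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}.

In Appendix~\ref{app:omitted}, we prove two standard lemmas in the characteristic-free form that we need.
In Appendix~\ref{app:upper}, we give the upper bounds mentioned above.

\section{Preliminaries}\label{sec:prelim}
We write $[d]=\{1,\dots,d\}$, and logarithms are to base two.
Let $E=\FF(x_1,\dots,x_n)$, and let $E_0\subseteq E$ be the subfield on which all the derivations $\partial/\partial x_i$ vanish.
Thus $E_0=\FF$ in characteristic zero, and $E_0=\FF(x_1^p,\dots,x_n^p)$ in characteristic $p$.
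In both cases, distinct multilinear monomials are linearly independent over $E_0$.
A \emph{derivative of order $h$} is a composition of $h$ of the operators $\partial/\partial x_i$.

\subsection{Border Complexity}\label{subsec:border}
\begin{definition}
A polynomial $C\in\FF((\eps))[x_1,\dots,x_n]$ \emph{approximates} $f\in\FF[x_1,\dots,x_n]$ if all coefficients of $C-f$ lie in $\eps\FF[[\eps]]$.
A circuit over $\FF((\eps))$ approximates $f$ if its output does.
\end{definition}

Since $\FF(\eps)\subseteq\FF((\eps))$, this includes the usual definition.
The \emph{size} $s$ of a circuit is its number of wires, with constants supplied by leaves.
We only use that $s$ bounds the number of factors $A_{i,j}$, the number of distinct monomials in them, and the number of variables on which the output depends.
In particular, $s\ge n\ge 2d$ for circuits approximating $F_{k,d}$ or $G_{k,d}$.

We work in the field $K=E((\eps))$, on which derivatives act coefficientwise.
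They are linear over the subfield $K_0=E_0((\eps))$.
For $g\in E[[\eps]]$, we write $\bar g\in E$ for its constant term.
For $g\in K^\times$, we write $\lc(g)\in E^\times$ for the coefficient of the lowest power of $\eps$ in $g$.
The map $\lc$ is multiplicative.

\subsection{Wronskians and Limits of Subspaces}
The following two lemmas are proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:wronskian}
If $g_1,\dots,g_r\in E$ are linearly independent over $E_0$, then there are derivatives $D_1,\dots,D_r$, with $D_a$ of order at most $a-1$, such that $\det(D_ag_b)_{a,b\in[r]}\ne0$.
\end{lemma}

\begin{lemma}\label{lem:limit}
Let $\Lambda$ be a subfield of $E$, and let $V\subseteq K$ be a finite-dimensional vector space over $\Lambda((\eps))$.
Put $\bar V=\{\bar g: g\in V\cap E[[\eps]]\}$.
Then $V$ has a basis $g_1,\dots,g_r\in E[[\eps]]$ such that $\bar g_1,\dots,\bar g_r$ is a basis of $\bar V$ over $\Lambda$.
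\end{lemma}

\subsection{Weighted Shifted Partial Derivatives}\label{subsec:measure}
We will use three versions of one measure, so we define it abstractly.
Fix an integer $\delta\ge1$, a field $\Lambda$, and a commutative $\Lambda$-algebra $\BB$.
Fix also finite-dimensional subspaces $\cP_0\subseteq\cP_1\subseteq\dots\subseteq\BB$ with $1\in\cP_0$ and $\cP_i\cP_j\subseteq\cP_{i+j}$, and set $\cP_j=0$ for $j<0$.
Let
\[
\BB\langle y\rangle=\BB[y_1,\dots,y_d]/(y_1^2,\dots,y_d^2).
\]
We write its elements as $g=\sum_{S\subseteq[d]}g_Sy^S$, where $g_S\in\BB$ and $y^S=\prod_{i\in S}y_i$.

\begin{definition}
The \emph{cover number} $\cov(g)$ is the least $W$ for which there are $b_1,\dots,b_W\in\BB$ with
\[
g_S\in b_1\cP_{\delta|S|}+\dots+b_W\cP_{\delta|S|}\qquad\text{for every }S\subseteq[d].
\]
For $J\ge0$, let $M_J(g)=\sum_{S\subseteq[d]}g_S\,\cP_{J-\delta|S|}$.
We call $g$ \emph{$W$-small} if $\dim_\Lambda M_J(g)\le W\dim_\Lambda\cP_J$ for every $J\ge0$.
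\end{definition}

The cover number behaves well under arithmetic operations, while smallness passes to limits.

\begin{lemma}\label{lem:cover}
Let $g,g'\in\BB\langle y\rangle$.
\begin{enumerate}
\item Every $\Lambda$-linear combination of $g$ and $g'$ has cover number at most $\cov(g)+\cov(g')$. Also, $\cov(gg')\le\cov(g)\cov(g')$.
\item If $\cov(g)\le W$, then $g$ is $W$-small.
\item If $g_S\in\cP_\delta$ for all $S\ne\emptyset$, then $\cov(g)\le2$. If, in addition, $g_\emptyset$ is invertible, then $\cov(1/g)\le d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, take the union of the two covers, or their pairwise products.
The latter works because $(gg')_S=\sum_{U\subseteq S}g_Ug'_{S\setminus U}$.
For the second, observe that $M_J(g)\subseteq\sum_tb_t\cP_J$.
For the third, $\{g_\emptyset,1\}$ covers $g$.
Moreover,
\[
1/g=\sum_{j=0}^d(-1)^j\,g_\emptyset^{-j-1}(g-g_\emptyset)^j,
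\]
and the coefficient of $y^S$ in $(g-g_\emptyset)^j$ lies in $\cP_{\delta j}$ and vanishes unless $j\le|S|$.
Hence $g_\emptyset^{-1},\dots,g_\emptyset^{-d-1}$ cover $1/g$.
\end{proof}

We compare dimensions through generating functions.
For $0<\lambda<1$ and a sequence $(a_J)_{J\ge0}$, put $Z_\lambda(a_J)=(1-\lambda)\sum_{J\ge0}a_J\lambda^J$.
If $a_J$ counts the objects of cost at most $J$ in a collection with nonnegative integer costs, then
\begin{equation}\label{eq:gf}
Z_\lambda(a_J)=\sum_{\text{objects}}\lambda^{\text{cost}}.
\end{equation}
If $g$ is $W$-small, then
\begin{equation}\label{eq:gfsmall}
Z_\lambda(\dim M_J(g))\le W\cdot Z_\lambda(\dim\cP_J).
\end{equation}

\section{Reduction to Logarithmic Derivatives}\label{sec:reduction}
In this section, we extract from an approximating circuit one rational function that is built cheaply from the factors of the circuit and retains much of one target product.
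The argument makes no assumption on the factors or on the field.

Let $\ell_{j,i}$, for $j\in[k+1]$ and $i\in[d]$, be the sums of the variables in pairwise disjoint nonempty sets, and put $P_j=\prod_{i=1}^d\ell_{j,i}$.
The $P_j$ are multilinear and share no monomials, so they are linearly independent over $E_0$.
Suppose that
\[
T_1+\dots+T_{k'}\quad\text{approximates}\quad f=P_1+\dots+P_{k+1},
\]
where $k'\le k$ and each $T_i$ is a product of nonzero polynomials in $\FF((\eps))[x_1,\dots,x_n]$.
Let $\cA$ be the set consisting of these factors and all the $\ell_{j,i}$.

\begin{definition}
An \emph{atom} of order $h\ge1$ is a quotient $DA/A$, where $A\in\cA$ and $D$ is a derivative of order $h$.
Let $\cR_h\subseteq K$ be the set of integer linear combinations of products of atoms whose orders sum to $h$.
\end{definition}

Clearly $\cR_h\cR_{h'}\subseteq\cR_{h+h'}$.
For a first-order derivative $\partial$ and any $T\in K^\times$, we have
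\begin{equation}\label{eq:quotient}
\frac{\partial DT}{T}=\partial\Big(\frac{DT}{T}\Big)+\frac{DT}{T}\cdot\frac{\partial T}{T}.
\end{equation}
Taking $T\in\cA$ shows that $\partial\cR_h\subseteq\cR_{h+1}$.
If $T$ is a product of members of $\cA$, then $\partial T/T\in\cR_1$, so induction with \eqref{eq:quotient} gives
\begin{equation}\label{eq:DT}
DT/T\in\cR_h\qquad\text{for every derivative $D$ of order $h$}.
\end{equation}

The circuits in Kumar's construction show what kind of conclusion to expect.

\begin{example}
Suppose that $\eps^{-N}(T-1)$ approximates $F_{2,d}=P_1+P_2+P_3$, where $N\ge1$ and $T=\prod_jA_j$.
Let $\partial=\partial/\partial x_{1,1}$.
Since $T=1+\eps^NF_{2,d}+O(\eps^{N+1})$, we obtain
\[
\lc\Big(\sum_j\frac{\partial A_j}{A_j}\Big)=\lc\Big(\frac{\partial T}{T}\Big)=x_{1,2}\cdots x_{1,d}.
\]
So a monomial in many variables is the leading coefficient of an element of $\cR_1$.
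\end{example}

In general, the $T_i$ can cancel at many different orders of $\eps$.
The next proposition handles all of these cancellations at once.

\begin{proposition}\label{prop:key}
After relabeling the $P_j$, there are $h\le2k^2$, nonzero $\Phi_1,\Phi_2\in\cR_h$, and $c\in E_0^\times$ such that
\[
P_1\cdot\lc(\Phi_1)=c\cdot P_2\cdot\lc(\Phi_2).
\]
\end{proposition}
\begin{proof}
Let $V$ be the $K_0$-span of the $T_i$, and assume that $T_1,\dots,T_r$ is a basis, where $r\le k$.
Apply Lemma~\ref{lem:limit} with $\Lambda=E_0$ to obtain a second basis $g_1,\dots,g_r$, whose constant terms form a basis of $\bar V$.
Note that $f\in\bar V$.

Consider the space
\[
H=\Big\{(c_1,\dots,c_{k+1})\in E_0^{k+1}\ :\ \sum_jc_jP_j\in\bar V\Big\}.
\]
It contains the all-ones vector.
It has dimension at most $k$, because the $P_j$ are independent, so it misses some standard basis vector.
Subtract from the all-ones vector every standard basis vector that lies in $H$.
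This leaves a nonzero vector of $H$ whose support contains no $j$ with $P_j\in\bar V$.
Among the nonzero vectors of $H$ supported inside this set, choose one, $(c_j)$, of minimal support.
Its support has size $b\ge2$, and we relabel so that it equals $[b]$.

By minimality, $\bar g_1,\dots,\bar g_r,P_2,\dots,P_b$ are linearly independent over $E_0$.
There are $r+b-1\le2k$ of these elements.
Lemma~\ref{lem:wronskian} gives derivatives $D_a$ for them, whose orders sum to some $h\le\binom{2k}{2}\le2k^2$.
For any list of $r+b-1$ elements of $K$, let $\Wr$ denote the determinant obtained by applying the $D_a$ to the list.
It is alternating and $K_0$-multilinear.
For $j\in\{1,2\}$, put
\[
w_j=\Wr(\bar g_1,\dots,\bar g_r,P_j,P_3,\dots,P_b)\in E.
\]
Then $w_2\ne0$.
Since $\sum_{j\le b}c_jP_j\in\bar V$, we have $c_1w_1+c_2w_2=0$, and hence $w_1\ne0$ as well.

We now compute $w_j$ in the original basis.
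Let $\kappa\in K_0^\times$ be the determinant of the matrix expressing the $g_i$ in terms of $T_1,\dots,T_r$.
Then
\begin{align*}
\Wr(g_1,\dots,g_r,P_j,P_3,\dots,P_b)&=\kappa\,\Wr(T_1,\dots,T_r,P_j,P_3,\dots,P_b)\\
&=(\kappa\,T_1\cdots T_rP_3\cdots P_b)\cdot P_j\cdot\Phi_j,
\end{align*}
where $\Phi_j$ is the determinant left after dividing each column by the element that defines it.
By \eqref{eq:DT}, $\Phi_j\in\cR_h$.
The left-hand side lies in $E[[\eps]]$ and has constant term $w_j\ne0$.
So $\Phi_j\neq0$, and taking leading coefficients gives
\[
w_j=\lc(\kappa\,T_1\cdots T_rP_3\cdots P_b)\cdot P_j\cdot\lc(\Phi_j).
\]
The first factor does not depend on $j$, so the proposition holds with $c=-c_2/c_1$.
\end{proof}

We will read this identity through leading exponents.
Put $u_i=\ell_{1,i}$ for $i\in[d]$.
Remove one variable of each $u_i$ from the list of all variables, and call the remaining list $v$.
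Then $(u,v)$ is a system of linear coordinates, so $E=\FF(u,v)$.
For a nonzero polynomial $a=\sum_\beta a_\beta(v)u^\beta$, let $\alpha(a)$ be the lexicographically smallest $\beta$ with $a_\beta\ne0$.
Setting $\alpha(a/b)=\alpha(a)-\alpha(b)$ gives a homomorphism $\alpha:E^\times\to\ZZ^d$.
We define
\[
I(g)=\{i\in[d]\ :\ \alpha(g)_i\text{ is nonzero as an element of }\FF\}.
\]

\begin{corollary}\label{cor:support}
There are $h\le2k^2$ and a nonzero $\Phi\in\cR_h$ with $|I(\lc(\Phi))|\ge d/2$.
\end{corollary}
\begin{proof}
We have $\alpha(P_1)=(1,\dots,1)$, and $\alpha(P_2)=0$ because $P_2\in\FF[v]$.
Every entry of $\alpha(c)$ is zero in $\FF$.
Indeed, $c\in\FF$ in characteristic zero, and $c\in\FF(u^p,v^p)$ in characteristic $p$, where powers are taken coordinatewise.
By Proposition~\ref{prop:key}, each $i\in[d]$ therefore lies in $I(\lc(\Phi_1))$ or in $I(\lc(\Phi_2))$.
\end{proof}

We end the section by recording why the elements of $\cR_h$ are cheap.

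\begin{lemma}\label{lem:cheap}
In the setting of Section~\ref{subsec:measure}, let $\tau:K\to\BB\langle y\rangle$ be a ring homomorphism under which every atom has cover number at most $Y$, where $Y\ge1$.
Then $\tau(\Phi)$ is $(2n|\cA|Y)^h$-small for every $\Phi\in\cR_h$.
\end{lemma}
\begin{proof}
A product of atoms of total order $h$ is specified by an ordered partition of the integer $h$, a sequence of $h$ variables, and a member of $\cA$ for each part.
So there are at most $(2n|\cA|)^h$ such products.
Each has at most $h$ atoms, and we conclude by Lemma~\ref{lem:cover}.
\end{proof}

\section{Bounded Bottom Fan-In}\label{sec:bounded}
In this section, we prove Theorem~\ref{thm:bounded}.
Here each $u_i=x_{1,i}$ is a single variable.
For $S\subseteq[d]$, let $\partial_S=\prod_{i\in S}\partial/\partial u_i$, and put
\[
\tau(g)=\sum_{S\subseteq[d]}(\partial_Sg)\,y^S.
\]
By the Leibniz rule, $\tau$ is a ring homomorphism.
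For $g\in E$, we measure $\tau(g)$ with $\Lambda=\FF(v)$ and $\BB=E$.
For $g\in K$, we use $\Lambda=\FF(v)((\eps))$ and $\BB=K$.
In both cases, $\cP_j$ is the space of polynomials in $u$ over $\Lambda$ of degree at most $j$.

\begin{lemma}\label{lem:laurent}
If $g\in E^\times$ and $\tau(g)$ is $W$-small, then $W\ge2^{|I(g)|/(6\delta)}$.
\end{lemma}
\begin{proof}
Write $g=a/b$ with $a,b$ polynomials, and let $i\in I(g)$.
With $\partial=\partial/\partial u_i$,
\[
u_i\partial g=\frac{b\,u_i\partial a-a\,u_i\partial b}{b^2}.
\]
The numerator has no exponent smaller than $\alpha(a)+\alpha(b)$.
Its coefficient at that exponent is $\alpha(g)_i\,a_{\alpha(a)}b_{\alpha(b)}$, which is nonzero.
Thus differentiating in $u_i$ lowers the $i$th entry of $\alpha(g)$ by one and leaves the other entries unchanged.
We can repeat this for distinct indices in $I(g)$.

Consider the vectors $\gamma\in\ZZ^d$ with $\gamma_i\ge-1$ for $i\in I(g)$ and $\gamma_i\ge0$ otherwise.
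Let an entry $-1$ cost $\delta$, let a nonnegative entry cost its value, and let the cost of $\gamma$ be the sum of these costs.
If $\gamma$ has cost at most $J$ and $S=\{i:\gamma_i=-1\}$, then
\[
(\partial_Sg)\prod_{i\notin S}u_i^{\gamma_i}\in M_J(\tau(g)),
\]
and this element has leading exponent $\alpha(g)+\gamma$.
Elements with distinct leading exponents are linearly independent over $\FF(v)$, as one sees after clearing denominators.
Hence \eqref{eq:gf} gives
\[
Z_\lambda(\dim M_J(\tau(g)))\ge\Big(\frac1{1-\lambda}+\lambda^\delta\Big)^{|I(g)|}\Big(\frac1{1-\lambda}\Big)^{d-|I(g)|},
\qquad
Z_\lambda(\dim\cP_J)=\Big(\frac1{1-\lambda}\Big)^d.
\]
By \eqref{eq:gfsmall}, $W\ge(1+(1-\lambda)\lambda^\delta)^{|I(g)|}$.
For $\lambda=\delta/(\delta+1)$, we have $(1-\lambda)\lambda^\delta\ge1/(e(\delta+1))\ge1/(6\delta)$.
The lemma follows because $1+\xi\ge2^\xi$ for $\xi\in[0,1]$.
\end{proof}

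\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take an approximating circuit of size $s$ and discard any product that is zero.
Let $\Phi$ be given by Corollary~\ref{cor:support}, and put $\varphi=\lc(\Phi)$.
Every member of $\cA$ and all of its derivatives have degree at most $\delta$.
By Lemma~\ref{lem:cover}, every atom therefore has cover number at most $2(d+1)$ under $\tau$.
Since $d\le n\le s$ and $|\cA|\le2s$, Lemma~\ref{lem:cheap} shows that $\tau(\Phi)$ is $W$-small with $W=s^{O(k^2)}$.

Multiplying $\Phi$ by a power of $\eps$ does not change $M_J(\tau(\Phi))$, and we can arrange in this way that $\Phi\in E[[\eps]]$ has constant term $\varphi$.
Each spanning element $u^\beta\partial_S\varphi$ of $M_J(\tau(\varphi))$ is then the constant term of $u^\beta\partial_S\Phi\in M_J(\tau(\Phi))$.
By Lemma~\ref{lem:limit} with $\Lambda=\FF(v)$, the element $\tau(\varphi)$ is also $W$-small.
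Lemma~\ref{lem:laurent} now gives $s^{O(k^2)}\ge2^{d/(12\delta)}$.
\end{proof}

\section{Unbounded Bottom Fan-In}\label{sec:sparse}
We now turn to Theorem~\ref{thm:sparse}.
A random restriction removes monomials with many variables, but it does not remove high powers of one variable.
So it does not reduce the problem to the previous section.
We deal with high powers by keeping only the multilinear part of a Taylor expansion.

We remain in the setting of Section~\ref{sec:reduction}.
Let $m\ge1$, and suppose that each $\ell_{j,i}$ has at least $m+1$ variables.
Select $m+1$ variables of each $u_i$, and attach to them new variables $y_i,z_{i,1},\dots,z_{i,m}$.
For a field $\Lambda$, let
\[
\BB=\Lambda[z_{i,l}:i\in[d],\,l\in[m]]/(z_{i,l}^2),\qquad\zeta_i=z_{i,1}+\dots+z_{i,m}.
\]
Let $\tau(g)$ be obtained from $g$ by adding to each selected variable the new variable attached to it.
Equivalently, the coefficient of a multilinear monomial in $\tau(g)$ is the corresponding derivative of $g$.
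This defines a ring homomorphism $\tau:\Lambda\to\BB\langle y\rangle$ for $\Lambda=E$ and for $\Lambda=K$.

We use two choices of the spaces $\cP_j$.
In the \emph{trivial filtration}, $\cP_j=\Lambda$ for all $j\ge0$.
In the \emph{degree filtration}, $\cP_j$ is spanned by the monomials in $z$ of degree at most $j$.

\begin{lemma}\label{lem:degenerate}
Fix either filtration.
Let $\Phi\in K^\times$ and $\alpha=\alpha(\lc(\Phi))$.
If $\tau(\Phi)$ is $W$-small over $K$, then
\[
\Gamma_\alpha=\prod_{i=1}^d(1+y_i+\zeta_i)^{\alpha_i}
\]
is $W$-small over $\FF(v)$.
\end{lemma}
\begin{proof}
The dimension of $M_J(g)$ is the rank of a matrix in which each entry is a prescribed coefficient of $g$ or zero.
The dimension of $\cP_J$ does not depend on the field.
Thus $W$-smallness is preserved when we apply to the coefficients a homomorphism from a subring of $\Lambda$ to another field.
It is also preserved when we multiply $g$, or any of the variables $y_i,z_{i,l}$, by a nonzero scalar.

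Multiplying by a power of $\eps$ and setting $\eps=0$ shows that $\tau(\lc(\Phi))$ is $W$-small over $E$.
Write $\lc(\Phi)=a/b$ with $a,b\in\FF[u,v]$.
Choose positive integers $\nu_1\gg\dots\gg\nu_d$ such that $\alpha(a)$ is the unique minimizer of $\nu\cdot\beta$ among the $u$-exponents $\beta$ of $a$, and likewise for $b$.
The coefficients of $\tau(a/b)$ lie in $\FF[u,v][1/b]$.
For a new variable $\eta$, the substitution $u_i\mapsto\eta^{\nu_i}$ does not send $b$ to zero, so it maps this ring to $\FF(v)((\eta))$.
Apply this substitution, and then multiply $y_i,z_{i,1},\dots,z_{i,m}$ by $\eta^{\nu_i}$.

These operations turn $\tau(u_i)$ into $\eta^{\nu_i}(1+y_i+\zeta_i)$.
For each variable $x$ in the list $v$, they turn $\tau(x)$ into $x+O(\eta)$.
So $\tau(a)$ becomes
\[
\eta^{\nu\cdot\alpha(a)}\big(a_{\alpha(a)}(v)\,\Gamma_{\alpha(a)}+O(\eta)\big),
\]
and similarly for $\tau(b)$.
Hence $\tau(a/b)$ becomes a nonzero scalar multiple of $\Gamma_\alpha+O(\eta)$.
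We finish by removing the scalar and setting $\eta=0$.
\end{proof}

Since $y_i^2=0$, the coefficients of $\Gamma_\alpha$ are
\begin{equation}\label{eq:coeff}
(\Gamma_\alpha)_S=U\prod_{i\in S}\frac{\alpha_i}{1+\zeta_i},
\qquad\text{where }U=\prod_{i=1}^d(1+\zeta_i)^{\alpha_i}\text{ is invertible in }\BB.
\end{equation}
We also note that $\BB=\BB_1\otimes\dots\otimes\BB_d$, where $\BB_i$ is generated by $z_{i,1},\dots,z_{i,m}$.

We first treat small characteristic, where the argument is shortest.
The following claim is the second assertion of Theorem~\ref{thm:sparse}.

\begin{claim}\label{clm:smallp}
If $\chr(\FF)=p>0$ and a $\Sigma^{[k]}\Pi\Sigma\Pi$ circuit of size $s$ approximates $G_{k,d}$, then $s^{O(pk^2)}\ge2^{d/2}$.
\end{claim}
\begin{proof}
We may assume $d\ge2$.
Take $m=\delta=1$ and the trivial filtration.
The image under $\tau$ of a monomial is a polynomial in $y$ times a polynomial in $z$, so it has cover number one.
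Hence $\cov(\tau(DA))\le s$ for every $A\in\cA$ and every derivative $D$, including the one of order zero.

The $p$th power of any nonconstant monomial in $y,z$ is zero in $\BB\langle y\rangle$.
Therefore $\tau(A)^p$ is the nonzero scalar $A^p\in K$, and
\[
\tau(1/A)=A^{-p}\,\tau(A)^{p-1}.
\]
So every atom has cover number at most $s^p$.
Let $\Phi$ be given by Corollary~\ref{cor:support}, and put $\alpha=\alpha(\lc(\Phi))$ and $I=I(\lc(\Phi))$.
By Lemmas~\ref{lem:cheap} and~\ref{lem:degenerate}, $\Gamma_\alpha$ is $s^{O(pk^2)}$-small.

On the other hand, $1$ and $(1+\zeta_i)^{-1}$ are linearly independent in $\BB_i$.
By \eqref{eq:coeff}, the coefficients $(\Gamma_\alpha)_S$ with $S\subseteq I$ are thus linearly independent.
So $\dim M_d(\Gamma_\alpha)\ge2^{|I|}\ge2^{d/2}$, while $\dim\cP_d=1$.
\end{proof}

For the remaining fields, we use the degree filtration and the following theorem.
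A binomial coefficient with a negative lower index is zero.

\begin{theorem}[Wilson \cite{Wil90}]\label{thm:wilson}
Let $p$ be a prime and $0\le a\le\min(b,m-b)$.
The inclusion matrix of the $a$-subsets versus the $b$-subsets of $[m]$ has rank
\[
\sum_i\left(\binom mi-\binom m{i-1}\right)
\]
modulo $p$, where the sum runs over those $0\le i\le a$ for which $p$ does not divide $\binom{b-i}{a-i}$.
\end{theorem}

\begin{lemma}\label{lem:largep}
Let $t=\delta+1$ and $m=4t^2$, and suppose that $\chr(\FF)$ is zero or greater than $2t$.
Let $I$ be the set of $i$ for which $\alpha_i$ is nonzero in $\FF$.
If $\Gamma_\alpha$ is $W$-small for the degree filtration, then $W\ge2^{|I|/(30t)}$.
\end{lemma}
\begin{proof}
Let $\cP_{i,j}\subseteq\BB_i$ be the span of the monomials of degree at most $j$, and define
\[
\cF_{i,j}=\begin{cases}
\cP_{i,j}+(1+\zeta_i)^{-1}\cP_{i,j-\delta}&\text{if }i\in I,\\
\cP_{i,j}&\text{otherwise.}
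\end{cases}
\]
By \eqref{eq:coeff},
\[
U^{-1}M_J(\Gamma_\alpha)=\sum_{j_1+\dots+j_d\le J}\cF_{1,j_1}\otimes\dots\otimes\cF_{d,j_d}.
\]
Choose a basis of each $\BB_i$, with a cost for each basis element, such that the elements of cost at most $j$ span $\cF_{i,j}$.
The products of total cost at most $J$ then form a basis of the space above.
Put $\lambda=1-1/t$ and $Z_i=Z_\lambda(\dim\cF_{i,J})$.
By \eqref{eq:gf} and \eqref{eq:gfsmall},
\begin{equation}\label{eq:product}
W\ge\prod_{i=1}^d\frac{Z_i}{(1+\lambda)^m}.
\end{equation}
The factors with $i\notin I$ equal one.
It suffices to show that every other factor is at least $1+1/(30t)$.

Fix $i\in I$, let $0\le a\le(m-t)/2$, and put $j=a+\delta$.
Projection to the homogeneous part of degree $j+1=a+t$ annihilates $\cP_{i,j}$.
If $g\in\BB_i$ is homogeneous of degree $a$, the same projection sends $g/(1+\zeta_i)$ to $(-\zeta_i)^tg$.
So $\dim\cF_{i,j}-\dim\cP_{i,j}$ is at least the rank of multiplication by $\zeta_i^t$ on forms of degree $a$.

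In $\BB_i$, the element $\zeta_i^t$ is $t!$ times the elementary symmetric polynomial of degree $t$, and $t!\ne0$ in $\FF$.
Up to this scalar, the multiplication map is given by the inclusion matrix of $a$-subsets versus $(a+t)$-subsets.
Apply Theorem~\ref{thm:wilson} with $b=a+t$ and a prime $p>2t$.
For each summation index $i'$ with $a-t<i'\le a$, we have $b-i'<p$, so $p$ does not divide $\binom{b-i'}{a-i'}$.
All summands are nonnegative, since $a\le m/2$.
Keeping only these indices, we get
\[
\dim\cF_{i,a+\delta}-\dim\cP_{i,a+\delta}\ge\binom ma-\binom m{a-t}.
\]
This also holds in characteristic zero, where the rank is at least the rank modulo any prime.
Summing over $a$,
\begin{align*}
Z_i-(1+\lambda)^m&\ge(1-\lambda)\lambda^\delta\sum_{a\le(m-t)/2}\lambda^a\left(\binom ma-\binom m{a-t}\right)\\
&\ge(1-\lambda)\lambda^\delta(1-\lambda^t)\sum_{a\le(m-t)/2}\lambda^a\binom ma.
\end{align*}
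The last sum equals $(1+\lambda)^m\Pr[X\le(m-t)/2]$, where $X$ is binomial with $m$ trials and success probability $\lambda/(1+\lambda)$.
The mean of $X$ is $m/2-m/(4t-2)\le m/2-t$, and its variance is at most $m/4=t^2$.
By the one-sided Chebyshev inequality, $X$ exceeds its mean by $t/2$ or more with probability at most $t^2/(t^2+t^2/4)=4/5$.
So $\Pr[X\le(m-t)/2]\ge1/5$.
Finally, $1-\lambda=1/t$, $\lambda^\delta\ge1/e$, and $1-\lambda^t\ge1/2$.
Therefore
\[
\frac{Z_i}{(1+\lambda)^m}\ge1+\frac1{10et}\ge1+\frac1{30t},
\]
and the lemma follows from \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
In view of Claim~\ref{clm:smallp}, only the first assertion remains.
Take an approximating circuit of size $s$, and set
\[
\delta=\lceil\log s\rceil+1,\qquad t=\delta+1\le4\log s,\qquad m=4t^2.
\]
If $0<\chr(\FF)\le2t$, then Claim~\ref{clm:smallp} gives $k^2\log^2s=\Omega(d)$, as required.
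So assume that $\chr(\FF)$ is zero or greater than $2t$.

We may also assume that $\log s\le\sqrt d/(20k)$, since otherwise we are done.
As $\log s\ge1$, this gives $d\ge400k^2$.
It also gives $m+1\le5t^2\le d/4$.

Set each variable to zero independently with probability $1/2$.
A monomial with more than $\delta$ distinct variables survives with probability at most $2^{-\delta-1}\le1/(4s)$.
By Hoeffding's inequality, a given linear form of $G_{k,d}$ keeps fewer than $d/4$ variables with probability at most $e^{-d/8}$.
Since $1/4+(k+1)d\,e^{-d/8}<1$, there is a restriction under which every surviving monomial of the circuit has at most $\delta$ distinct variables, and every linear form keeps at least $m+1$ variables.

Apply this restriction and discard the products that become zero.
We are again in the setting of Section~\ref{sec:reduction}, so let $\Phi$ be given by Corollary~\ref{cor:support}.
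Every monomial of a member of $\cA$, or of one of its derivatives, has at most $\delta$ distinct variables.
Its image under $\tau$ therefore has degree at most $\delta$ in $y,z$, because the squares of these variables vanish.
For $A\in\cA$, the coefficient $\tau(A)_\emptyset$ is invertible in $\BB$, as its constant term is $A\in K^\times$.
By Lemma~\ref{lem:cover}, every atom has cover number at most $2(d+1)$ for the degree filtration.

By Lemmas~\ref{lem:cheap} and~\ref{lem:degenerate}, $\Gamma_\alpha$ is $s^{O(k^2)}$-small for $\alpha=\alpha(\lc(\Phi))$.
Lemma~\ref{lem:largep} gives $s^{O(k^2)}\ge2^{d/(60t)}$.
Since $t\le4\log s$, we again conclude that $k^2\log^2s=\Omega(d)$.
\end{proof}

\begin{note}
Proposition~\ref{prop:key} holds whatever the factors are, so it applies at every depth.
It is the bound on the cover number of an atom that is specific to depth four.
We do not prove a hierarchy at larger depths, and we do not know the optimal dependence of the exponents on $k$.
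\end{note}

\newpage
\appendix

\section{Omitted Proofs for the Preliminaries}\label{app:omitted}
\begin{proof}[Proof of Lemma~\ref{lem:wronskian}]
Let $U_t\subseteq E^r$ be the $E$-span of the vectors $(Dg_1,\dots,Dg_r)$, where $D$ ranges over the derivatives of order at most $t$.
Then $\dim U_0=1$.

Suppose that $U_t=U_{t+1}$.
By the Leibniz rule, $U_t$ is closed under every $\partial/\partial x_i$.
Take its basis in reduced row echelon form.
A first-order derivative of a basis vector lies in $U_t$ and vanishes in all pivot positions, so it is zero.
Thus the basis has entries in $E_0$.
If $U_t\ne E^r$, some nonzero vector of $E_0^r$ is then orthogonal to $U_t$, and in particular to $(g_1,\dots,g_r)$.
This contradicts linear independence.

So the dimensions increase strictly until they reach $r$, and $\dim U_{a-1}\ge a$ for $a\in[r]$.
We can therefore choose $D_1,\dots,D_r$ one at a time, with $D_a$ of order at most $a-1$, so that the resulting vectors are independent.
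\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Elements of $E[[\eps]]$ whose constant terms are independent over $\Lambda$ are themselves independent over $\Lambda((\eps))$.
Indeed, a nontrivial relation can be scaled so that its coefficients lie in $\Lambda[[\eps]]$ and are not all divisible by $\eps$, and we can then set $\eps=0$.
Hence $\bar V$ is finite-dimensional, and a basis of it lifts to independent elements $g_1,\dots,g_r\in V\cap E[[\eps]]$.

Given $g\in V\cap E[[\eps]]$, subtract a $\Lambda$-linear combination of the $g_i$ to remove its constant term, divide by $\eps$, and repeat.
In the limit, this expresses $g$ as a combination of the $g_i$ with coefficients in $\Lambda[[\eps]]$.
Every element of $V$ is a power of $\eps$ times such a $g$, so the $g_i$ span $V$.
\end{proof}

\section{Upper Bounds over the Complex Numbers}\label{app:upper}
We include the following application of the construction in \cite{Kum20} to show how close our exponents are to the truth.

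\begin{proposition}
Let $\FF=\CC$, $d\ge2$, and $1\le\delta\le d$.
Then $F_{k,d}$ is approximated by a $\Sigma^{[2]}\Pi\Sigma\Pi^{[\delta]}$ circuit of size $k\,d^{O(1)}2^{d/\delta}$, and $G_{k,d}$ is approximated by a $\Sigma^{[2]}\Pi\Sigma\Pi$ circuit of size $k\,2^{O(\sqrt{d\log d})}$.
\end{proposition}
\begin{proof}
Let $f$ be either polynomial, and let $r=\lceil d/\delta\rceil$.
Group each of its $k+1$ products as $h_1\cdots h_r$, where each $h_i$ is a product of at most $\delta$ of the linear forms.
Fischer's identity \cite{Fis94} states that
\[
h_1\cdots h_r=\frac1{2^r\,r!}\sum_{\sigma\in\{\pm1\}^r}\sigma_1\cdots\sigma_r\,(\sigma_1h_1+\dots+\sigma_rh_r)^r.
\]
After absorbing constants, we obtain $f=\sum_{a=1}^NQ_a^r$, where $N=(k+1)2^r$ and each $Q_a$ has degree at most $\delta$.
Then $f$ is approximated by
\[
\eps^{-r}\prod_{a=1}^N(1+\eps^rQ_a^r)-\eps^{-r},
\]
and each $1+\eps^rQ_a^r$ splits into $r$ factors of the form $1-\xi\eps Q_a$ with $\xi^r=-1$.

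For $F_{k,d}$, each $Q_a$ has at most $r$ monomials, which gives the first bound.
For $G_{k,d}$, each $Q_a$ has at most $rd^\delta$ monomials, so the size is $k\,d^{O(1)}2^{d/\delta}d^\delta$.
Taking $\delta=\lceil\sqrt{d/\log d}\,\rceil$ gives the second bound.
\end{proof}

\end{document}
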